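\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\den}{den}
\DeclareMathOperator{\vol}{vol}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\ba}{\mathbf{a}}

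\title[Entropies of Salem degree 22]{A local--global principle for entropies of Salem degree 22 on supersingular K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine, up to a set of density zero, the Salem numbers of degree $22$ whose logarithm is the entropy of an automorphism of a given supersingular K3 surface in characteristic $p=11$ or $p\geq 17$. The only obstructions are local. For large $p$, and minimal polynomials separable modulo $p$, we make them explicit. About $66\%$ of the entropies of Salem degree $22$ of complex K3 surfaces turn out to occur in any given large characteristic. The main tool is a density one local--global principle for characteristic polynomials in thin groups of isometries of hyperbolic lattices.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

An algebraic integer $\lambda>1$ is called a Salem number if its conjugates off the unit circle are exactly $\lambda$ and $1/\lambda$. The entropy of an automorphism of a smooth projective surface $X$ is the logarithm of its spectral radius on $\NS(X)$ (see \cite{ES}). When positive, it is the logarithm of a Salem number $\lambda$, and we say that $\lambda$ is \emph{realized} on $X$.

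For K3 surfaces the degree of $\lambda$ is at most $22$. Among projective K3 surfaces only the supersingular ones can reach this bound, and the automorphisms that do so never lift to characteristic zero. Such automorphisms exist on every supersingular K3 surface in odd characteristic \cite{Br,EOY,Shim,Yu}. In this work we ask which Salem numbers they realize.

For non-projective complex K3 surfaces the answer is known. A Salem number of degree $22$ with minimal polynomial $s$ is realized if and only if $|s(1)|$ and $|s(-1)|$ are squares \cite{Ba,BT,GM}. In that case the N\'eron--Severi group is zero. On a projective surface an isometry must also be \emph{positive}, that is, it must preserve a chamber cut out by the roots \cite{Mc}. Brandhorst and Gonz\'alez-Alonso \cite{BG} gave a procedure that decides realizability on supersingular K3 surfaces for one Salem number in one characteristic. It lists candidate isometries and tests them for positivity by integer programming. We show that in degree $22$, for almost every Salem number that passes the local tests, some candidate is positive.

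\begin{theorem}\label{thm:explicit}
There is a constant $p_0$ such that the following holds for each prime $p\geq p_0$. Consider Salem numbers $\lambda$ of degree $22$ whose minimal polynomial $s$ is separable modulo $p$. If $\lambda$ is realized on a K3 surface in characteristic $p$, then
\begin{itemize}
\item[(1)] $|s(1)|$ and $|s(-1)|$ are squares, and
\item[(2)] $s \bmod p$ has an irreducible reciprocal factor of degree at most $20$.
\end{itemize}
Conversely, the number of $\lambda\leq T$ satisfying (1) and (2) is asymptotic to a positive multiple of $T^{10}$, and all but $o(T^{10})$ of them are realized on a supersingular K3 surface over $\overline{\FF}_p$.
\end{theorem}

Here $p$ is fixed and $T\to\infty$. Among the numbers satisfying (1), the proportion that are separable modulo $p$ and satisfy (2) tends, as $p\to\infty$, to
\begin{equation}\label{eq:proportion}
1-2\binom{22}{11}4^{-11}=0.6636\ldots
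\end{equation}

Theorem \ref{thm:explicit} follows from a result on a single surface. Call a Salem number \emph{admissible} for $X$ if no congruence prevents it from being realized on $X$. Definition \ref{def:admissible} makes this precise.

\begin{theorem}\label{thm:surface}
Let $X$ be a projective K3 surface over an algebraically closed field, with even Picard number $n\geq 6$. Suppose that $X$ has an elliptic fibration (not necessarily with a section) without reducible fibers, and an automorphism of positive entropy. Then the number of Salem numbers $\lambda\leq T$ of degree $n$ realized on $X$ is asymptotic to a positive multiple of $T^{n/2-1}$. All but $o(T^{n/2-1})$ of the admissible ones are realized.

The hypotheses hold, with $n=22$, for every supersingular K3 surface in characteristic $p=11$ or $p\geq 17$.
\end{theorem}

These hypotheses are close to those under which Esnault, Oguiso and Yu \cite{EOY} produce one automorphism of Salem degree $n$. We do not prove that the exceptions are finite in number, we do not treat degrees below the Picard number, and we have not computed $p_0$.

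The difficulty is that $\Aut(X)$ usually has infinite index in $O(\NS(X))$. It is a \emph{thin} group, so the arithmetic theory of lattices does not produce its elements. Density one local--global principles for thin groups are known for the curvatures of Apollonian packings \cite{BK}, and for matrix entries and traces of subgroups of $SL_2(\ZZ)$ with parabolic elements \cite{KZ,Zh}. In those problems one integer is prescribed. Here we must prescribe all $11$ free coefficients of a characteristic polynomial.

From these works and from \cite{BF} we take the idea of using cosets of a subgroup on which the problem is tractable. The translations of the elliptic fibration give such a subgroup. On a coset, the characteristic polynomial is governed by a norm form from a CM field that depends on the coset (\S\ref{sec:lattices} and \S\ref{sec:conditions}). One coset yields a set of density zero. The correlation of two cosets is a priori at the square root barrier of the circle method. However, $s(1)$ and $s(-1)$ are, up to constants, squares of \emph{linear} functions, and averaging over one of these gives a power saving (\S\ref{sec:correlation}). A second moment argument over many cosets then proves the principle (\S\ref{sec:moment}). The local conditions are computed in \S\ref{sec:realized}.

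\subsection*{Notation}
We write $e(t)=\exp(2\pi i t)$, and $\ell$ always denotes a prime. The letter $C$ denotes constants that depend only on the lattice and the group under study. The superscript in $O^+$ and $SO^+$ indicates that the positive cone is preserved.

\section{Lattices and transvections}\label{sec:lattices}

Let $L$ be an even lattice of signature $(1,n-1)$, where $n=2r+4\geq 6$, and let $f\in L$ be primitive and isotropic. Put $K=(f^\perp/\ZZ f)\otimes\QQ$ and $|x|^2=-\langle x,x\rangle$. The isometries of $L_\QQ$ that fix $f$ and act trivially on $K$ are the \emph{Eichler transvections}
\[u(x)v=v+\langle v,f\rangle x-\langle v,x\rangle f-\tfrac12\langle x,x\rangle\langle v,f\rangle f,\qquad x\in K.\]
They have trivial determinant and spinor norm. For $h\in SO(L_\QQ)$ write its characteristic polynomial as $\chi_h(t)=t^{r+2}Q_h(t+t^{-1})$.

Let $g\in SO^+(L_\QQ)$ with $c=c_g:=\langle gf,f\rangle\neq0$, so that $c>0$. Put $f'=g^{-1}f$ and identify $K$ with $\{f,f'\}^\perp$. Then $v\mapsto gv \bmod f$ is an isometry $A=A_g$ of $K$. Let $g_*$ exchange $f$ and $f'$ and act as $A$ on $K$. Then $g=u(x_g)g_*$ for some $x_g\in K$. Hence $\det A=-1$, and
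\[\det(t-A)=(t^2-1)\,t^rP(t+t^{-1})\]
for a monic $P=P_g\in\QQ[y]$ of degree $r$ with roots in $[-2,2]$. Neither $c$ nor $A$ changes if $g$ is replaced by $u(x)g$. Let $(\,,)$ be the positive definite form $-\frac c2\langle\,,\rangle$ on $K$.

\begin{lemma}\label{lem:formula}
Let $h=u(x)g$ and $z=x+x_g$. Then
\begin{align}
Q_h(y)&=(y^2-4)P(y)\bigl(1-((y-A-A^{-1})^{-1}z,z)\bigr),\label{eq:Q}\\
\langle (t-h)^{-1}f,f\rangle&=c\det(t-A)/\chi_h(t).\label{eq:resolvent}
\end{align}
Moreover $\QQ[h]f=\QQ f\oplus\QQ f'\oplus\QQ[A]z$. If $h\in SO(L)$, the same holds over $\ZZ_\ell$ for $\ell\nmid 2c$.
\end{lemma}
\begin{proof}
We have $hf'=f$, $hf=f'+cz-\frac c2\langle z,z\rangle f$, and $hv=Av-\langle Av,z\rangle f$ for $v\in K$. This gives the last assertion. In the basis $f',f$, the Schur complement of $t-A$ in $t-h$ is
\[\begin{pmatrix}t&-1\\-1&t-((t+A)(t-A)^{-1}z,z)\end{pmatrix}.\]
The self-adjoint part of $(t+A)(t-A)^{-1}$ is $(t-t^{-1})(y-A-A^{-1})^{-1}$, where $y=t+t^{-1}$. Taking the determinant gives \eqref{eq:Q}, and inverting gives \eqref{eq:resolvent}.
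\end{proof}

By \eqref{eq:resolvent}, the coefficients of $cP$ are integer polynomials in the entries of $g$. The same is true of
\[\Delta(g)=c\cdot cP(2)\cdot cP(-2)\cdot\disc(cP),\qquad I(g)=\det(f,gf,\dots,g^{n-1}f),\]
where the determinant is taken in a basis of $L$.

\begin{lemma}\label{lem:cyclic}
\begin{itemize}
\item[(1)] Over any field in which $2\det L\neq0$, if $I(h)\neq0$, then the map $x\mapsto Q_{u(x)h}$ to the space of monic polynomials of degree $r+2$ is a submersion at $0$.
\item[(2)] The subvariety $D=\{g\mid I(u(x)g)=0\text{ for all }x\}$ of $SO(L_\QQ)$ has codimension at least $2$.
\end{itemize}
\end{lemma}
\begin{proof}
(1) The derivative of $\log\chi_{u(x)h}(t)$ at $0$ in the direction $x$ is
\[\sum_{j\geq1}t^{-j}\langle x,(h^j-h^{-j})f\rangle.\]
So we need $f$ and the vectors $(h^j-h^{-j})f$, $1\leq j\leq n/2$, to be independent. Since $f$ is cyclic, a relation would be a scalar multiple of $t^{-n/2}\chi_h(t)$. The extreme coefficients of the latter are equal, while those of the relation are opposite. Hence the relation is zero.

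(2) We have $I(h)=0$ if and only if $h$ has an eigenvector orthogonal to $f$. That eigenvector is isotropic, or non-isotropic with eigenvalue $1$, or non-isotropic with eigenvalue $-1$. Each case defines an irreducible set of $h$, because isotropic lines and non-isotropic vectors have connected stabilizers. It suffices to show that none of the three sets lies in $D$.

Take $g$ with $\Delta(g)\neq0$. Then $A$ has distinct eigenvalues, so by Lemma \ref{lem:formula} no $u(x)g$ lies in $D$. On the other hand, an eigenvector of $A$ orthogonal to $z$ is an eigenvector of $u(x)g$. So each of the three sets contains some $u(x)g$.
\end{proof}

The isotropic lines of $L_\RR$ other than $\infty=\RR f$ form a Euclidean space on which $u(x)$ acts as translation by $x$. Let $s_v$ be the reflection of $K$ in $v$.

\begin{lemma}\label{lem:words}
Fix $\gamma_0,\dots,\gamma_k\in SO^+(L)$, none of which fixes $f$, and let
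\[g=\gamma_0u(v_1)\gamma_1\cdots u(v_k)\gamma_k,\qquad v_i\in K.\]
As all $|v_i|\to\infty$, we have $g(\infty)\to\gamma_0(\infty)$, $g^{-1}(\infty)\to\gamma_k^{-1}(\infty)$, and
\[A_g=A_{\gamma_0}s_{v_1'}A_{\gamma_1}\cdots s_{v_k'}A_{\gamma_k},\qquad v_i'=v_i+O(1).\]
If $k\geq n$ is even, every isometry of $K$ of determinant $-1$ equals $A_g$ for suitable $v_i\in K$.
\end{lemma}
\begin{proof}
Taking $\RR f'$ as origin, we have $g_*(z)=Az/(z,z)$. So any $g$ with $c_g\neq0$ acts by
\[g(z)=g(\infty)+\frac{2}{c_g}\,\frac{A_g(z-g^{-1}(\infty))}{|z-g^{-1}(\infty)|^2}.\]
The orthogonal part of its derivative at $z$ is $A_gs_{z-g^{-1}(\infty)}$. Letting $z\to\infty$ in the chain rule gives $A_{g'g}=A_{g'}s_vA_g$ whenever $v=g(\infty)-g'^{-1}(\infty)\neq0$. The first assertions follow by induction. Also $v_i'-v_i$ depends only on $v_{i+1},\dots,v_k$, so the $v_i'$ can be given arbitrary nonzero values. The last assertion now follows from the Cartan--Dieudonn\'e theorem.
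\end{proof}

\section{Realizability conditions}\label{sec:conditions}

From now on $\Gamma\subseteq SO^+(L)$ is a subgroup containing $u(\Lambda)$, where $\Lambda\subseteq f^\perp/\ZZ f$ has finite index, and containing an element $\gamma$ with $\gamma f\neq f$. The groups $u(K)$ and $\gamma u(K)\gamma^{-1}$ are opposite unipotent radicals, so they generate the algebraic group $SO(L_\QQ)$.

If $-1$ is not an eigenvalue of $h$, the spinor norm of $h$ is $\det((1+h)/2)$ \cite{Za}. Applying this to $\pm h$ for $h\in\Gamma$, we get
\[Q_h(2)=\alpha a^2,\qquad Q_h(-2)=\beta b^2,\qquad a,b\in\ZZ,\]
with squarefree integers $\alpha,\beta$ determined by the spinor norm. We call $(\alpha,\beta)$ the \emph{type} of $h$. Only finitely many types occur. Division by $y^2-4$ gives
\begin{equation}\label{eq:point}
Q_h(y)=(y^2-4)m(y)+\tfrac14\alpha a^2(2+y)+\tfrac14\beta b^2(2-y),
\end{equation}
where $m$ is monic of degree $r$. We identify $m$ with its vector of lower coefficients. For any choice of the signs of $a$ and $b$, we call $\ba=(a,b,m)\in\ZZ^{r+2}$ a \emph{point} of $h$. The type and the points of a Salem polynomial of degree $n$ are defined by the same formulas.

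\begin{definition}\label{def:admissible}
A Salem polynomial of degree $n$ is \emph{admissible} for $\Gamma$ if, for every $q\geq1$, one of its points is congruent modulo $q$ to a point of an element of $\Gamma$ of the same type. For a surface $X$ we take $\Gamma=\Aut(X)^*\cap SO(\NS(X))$.
\end{definition}

\begin{theorem}\label{thm:lattice}
The number of Salem numbers $\lambda\leq T$ of degree $n$ that are eigenvalues of elements of $\Gamma$ is asymptotic to a positive multiple of $T^{r+1}$. All but $o(T^{r+1})$ of the admissible Salem numbers $\lambda\leq T$ are among them.
\end{theorem}

The proof occupies the rest of this section and the next two. Fix a type, and consider only elements $g\in\Gamma$ of that type. An integer polynomial whose values are all $\alpha$ times squares is $\alpha$ times the square of an integer polynomial. Hence there is an integer polynomial map
\[\Phi_g:\Lambda\longrightarrow\ZZ^{r+2}\]
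such that $\Phi_g(x)$ is a point of $u(x)g$. By \eqref{eq:Q}, its components $a,b$ are affine and $m$ is quadratic.

Suppose $\Delta(g)\neq0$. Then $K=K_+\oplus K_-\oplus K_0$, where the lines $K_\pm$ are the $\pm1$-eigenspaces of $A$. Let $F=\QQ[\theta]=\QQ[y]/P$ act on $K_0$ by $\theta=A+A^{-1}$. There is a totally positive binary quadratic form $\mathcal N:K_0\to F$ with $(\phi z,z)=\Tr(\phi\,\mathcal N(z))$ for $\phi\in F$. Formula \eqref{eq:Q} becomes
\begin{equation}\label{eq:norm}
\begin{gathered}
\alpha a^2=-4P(2)(z_+,z_+),\qquad \beta b^2=4P(-2)(z_-,z_-),\\
\frac{Q(\theta)}{\theta^2-4}=m(\theta)+\frac{\alpha a^2}{4(\theta-2)}-\frac{\beta b^2}{4(\theta+2)}=-P'(\theta)\,\mathcal N(z_0).
\end{gathered}
\end{equation}
Normalize Lebesgue measure on $K_\RR$ so that $\Lambda$ has covolume $1$.

\begin{lemma}\label{lem:real}
The map $\Phi_g$ pushes Lebesgue measure forward to $\kappa_g$ times Lebesgue measure on
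\[V_g=\{\ba\in\RR^{r+2}\mid P'(\theta_j)Q(\theta_j)>0\text{ for all roots }\theta_j\text{ of }P\},\]
where $\kappa_g$ is a constant with $\kappa_g\geq C^{-1}\|g\|^{-(r+1)}$.
\end{lemma}
\begin{proof}
A positive binary form pushes area forward to a multiple of length on $\RR_{>0}$. So the first claim follows from \eqref{eq:norm}. An element $h$ has at most one eigenvalue outside the unit disc, so the coefficients of $Q_h$ are at most $C\|h\|$. Thus for large $T$ the ball $|x|^2\leq T/\|g\|$ maps into a set of volume at most $CT^{r+1}$. Since $\dim K=2r+2$, this gives the bound.
\end{proof}

Fix a large integer $w$. We take it larger than a constant depending only on $\Gamma$, and in particular larger than every prime dividing $2\alpha\beta\det L$ or the index of $\Lambda$. Call $g$ \emph{regular} if $\Delta(g)\neq0$, the polynomial $P_g$ is irreducible, and the polynomial $x\mapsto I(u(x)g)$ is nonzero modulo every $\ell>w$.

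Let $g$ be regular. A prime $\ell>w$ is \emph{bad} if it divides $\Delta(g)$, and \emph{good} otherwise. Put
\[X_{g,\ell}=\begin{cases}\Lambda\otimes\ZZ_\ell&\text{if $\ell$ is good,}\\ \{x\in\Lambda\otimes\ZZ_\ell\mid I(u(x)g)\in\ZZ_\ell^\times\}&\text{if $\ell$ is bad.}\end{cases}\]
This set has measure at least $1-C/\ell$. Push its normalized measure forward by $\Phi_g$, and let $\rho_{g,\ell}$ be the resulting density on $\ZZ_\ell^{r+2}$.

\begin{lemma}\label{lem:local}
Let $g_1,g_2$ be regular and $\ell>w$. Put $\Delta_i=\Delta(g_i)$ and $\Delta_{12}=\res(c_{g_1}P_{g_1},c_{g_2}P_{g_2})$. Then
\[\int\rho_{g_1,\ell}\,\rho_{g_2,\ell}\leq\begin{cases}1+C\ell^{-3/2}&\text{if }\ell\nmid\Delta_1\Delta_2\Delta_{12},\\ 1+C\ell^{-1/2}&\text{if }\ell\nmid\gcd(\Delta_1,\Delta_2),\\ C&\text{in all cases.}\end{cases}\]
\end{lemma}
\begin{proof}
If $\ell$ is bad, $\Phi_g$ is a submersion modulo $\ell$ on $X_{g,\ell}$, by Lemma \ref{lem:cyclic}(1). Its fibers there have at most $C\ell^r$ points modulo $\ell$. So $\rho_{g,\ell}\leq C$.

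If $\ell$ is good, then $a,b$ are coordinates on the $\ell$-adic lattices in $K_\pm$. Also $\ZZ_\ell[\theta]$ is \'etale, and $\mathcal N$ is a unit times the norm of an \'etale quadratic algebra over it. At a place with residue field of order $q$, such a norm has density $(1-\epsilon/q)\sum_{j=0}^v\epsilon^j$ on elements of valuation $v$. Here $\epsilon=1$ in the split case and $\epsilon=-1$ in the inert case. By \eqref{eq:norm}, $\rho_{g,\ell}$ is the product of these densities evaluated at $Q(\theta)$.

Let $Z_g$ be the set on which $Q(\theta)$ is not a unit. We get $|\rho_{g,\ell}-1|\leq C/\ell$ off $Z_g$, and $\int_{Z_g}(1+\rho_{g,\ell})^4\leq C/\ell$. In particular $\|\rho_{g,\ell}-1\|_2\leq C\ell^{-1/2}$, which proves the last two bounds.

In the first case $P_{g_1}$ and $P_{g_2}$ have no common root modulo $\ell$. For $\theta_1\neq\theta_2$, the equations $Q(\theta_1)=Q(\theta_2)=0$ define a set of codimension $2$, as one sees from \eqref{eq:norm}. So $Z_{g_1}\cap Z_{g_2}$ has measure at most $C\ell^{-2}$. By H\"older's inequality it contributes at most $C\ell^{-1-1/4-1/4}$ to $\int|\rho_{g_1,\ell}-1||\rho_{g_2,\ell}-1|$. Its complement contributes at most $C\ell^{-2}$.
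\end{proof}

\section{Correlation of two cosets}\label{sec:correlation}

For a smooth compactly supported function $\varphi\geq0$ on $\RR^{r+2}$, put
\[\varphi_T(a,b,m)=\varphi(a/\sqrt T,\,b/\sqrt T,\,m/T).\]
Let $g$ be regular. Choose nonempty compact open sets $X_{g,\ell}\subseteq\Lambda\otimes\ZZ_\ell$ for $\ell\leq w$ as well, such that the corresponding densities $\rho_{g,\ell}$ are bounded. Let $X_g\subseteq\Lambda$ be the set defined by all the local conditions, and let $\mu_g$ be its density. Put
\[R_g(\ba)=\frac{\varphi_T(\ba)}{\kappa_g\mu_g}\,\#\{x\in X_g\mid\Phi_g(x)=\ba\}.\]
Suppose that $\varphi_T$ is supported in $V_g$, and that $H\geq2$ bounds both $\|g\|$ and a modulus defining $X_g$. Comparing a sum with an integral and using Lemma \ref{lem:real}, we find
\begin{equation}\label{eq:first}
\sum_\ba R_g(\ba)\varphi_T(\ba)=T^{r+1}\bigl(\|\varphi\|_2^2+O_\varphi(H^CT^{-1/2})\bigr).
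\end{equation}

\begin{proposition}\label{prop:correlation}
There is $\delta>0$, depending only on $r$, with the following property. If $g_1,g_2$ both satisfy the assumptions above and $P_{g_1}\neq P_{g_2}$, then
\[\sum_\ba R_{g_1}(\ba)R_{g_2}(\ba)=T^{r+1}\Bigl(\|\varphi\|_2^2\prod_\ell\int\rho_{g_1,\ell}\,\rho_{g_2,\ell}+O_\varphi(H^CT^{-\delta})\Bigr).\]
\end{proposition}

\begin{proof}
Put $Z=\sqrt T$, $R=Z^{1/(4r+6)}$ and $Y=R^{1/(4r)}$. The symbol $\lesssim$ suppresses factors $H^CZ^\varepsilon$. All algebraic data attached to $g_1$ and $g_2$ have height at most $H^C$. Write $\Phi_{g_i}(x_i)=(a_i,b_i,m_i)$. The sum to be evaluated is $(\kappa_{g_1}\kappa_{g_2}\mu_{g_1}\mu_{g_2})^{-1}\int_{(\RR/\ZZ)^r}E$, where
\[E(\xi)=\sum_{\substack{x_i\in X_{g_i}\\a_1=a_2,\ b_1=b_2}}\varphi_T(\Phi_{g_1}(x_1))\,\varphi_T(\Phi_{g_2}(x_2))\,e(\xi\cdot(m_1-m_2)).\]
The major arcs consist of the $\xi$ within $R/Z^2$ of a rational point with denominator at most $R$.

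\emph{Separation of variables.} Identify $\QQ^r$ with $F_i=\QQ[y]/P_{g_i}$ through polynomials of degree less than $r$. By \eqref{eq:norm}, $m_i$ is the sum of a constant, a multiple of $\mathcal N(z_0)$, a term in $b_i^2$, and the term
\[\frac\alpha4\cdot\frac{P_{g_i}(y)/P_{g_i}(2)-1}{y-2}\cdot a_i^2.\]
Since $P_{g_1}\neq P_{g_2}$, the coefficient $v_0\in\QQ^r$ of $a^2$ in $m_1-m_2$ is \emph{nonzero}.

Split the sum into at most $H^C$ cosets of a lattice adapted to the decompositions $K_+\oplus K_-\oplus K_0$. Expand the smooth weight in a Fourier series on a box of side $H^CZ$. Then $E$ is a linear combination, with coefficients of total size $\lesssim1$, of products $WW'S_1\overline{S_2}$. The four factors are quadratic exponential sums over boxes, with arbitrary linear terms, in the variables $a$, $b$ and the two $z_0$ respectively.

We bound $W'$ trivially. By Weyl's inequality, $|W|\lesssim ZY^{-1/2}$ unless $\xi\cdot v\in J$. Here $v$ is a nonzero multiple of $v_0$ of height at most $H^C$, and $J\subseteq\RR/\ZZ$ is a union of at most $Y^2$ intervals of length $\lesssim Y/Z^2$. We are free to multiply $v$ by a positive integer at most $H^C$.

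\emph{The sums $S_i$.} Drop the index $i$. Let $\OO$ be the ring of integers of the totally real field $F$, and $\mathfrak d$ its different. View $\xi$ in $F_\RR=\RR^r$ through the trace pairing, and use the maximum norm there. The lattices $\ZZ^r$ and $\OO$ are commensurable with indices at most $H^C$. We may assume that $\xi\cdot v=\Tr(\nu\xi)$ is integral on both.

After diagonalizing $\mathcal N$, the sum $S$ is a product of two sums in one variable over $\OO$. Weyl differencing \cite[\S2]{Bi}, together with the pigeonhole principle to rescale the boxes, gives
\[|S(\xi)|\lesssim Z^rM(\xi),\qquad M(\xi)=\#\{h\in\OO\mid |h|\leq Z,\ \dist(h\xi,\OO)<1/(2Z)\}.\]
Suppose that $h,h'$ are counted by $M(\xi)$, and let $j,j'\in\OO$ be nearest to $h\xi,h'\xi$. Then $|hj'-h'j|<1$, so $hj'=h'j$. Thus, if $M(\xi)>1$, all the fractions $j/h$ equal a single $\omega\in F$. Its denominator ideal $\fq$ contains every such $h$, and $N\fq\leq Z^r$. A box of volume $V$ with sides parallel to the axes contains $O(1+V/N\fq)$ points of $\fq$. Therefore
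\begin{equation}\label{eq:M}
M(\xi)^2\leq C+C\,\frac{Z^{2r}}{(N\fq)^2}\prod_{j=1}^r(1+Z^2|\xi_j-\omega_j|)^{-2}.
\end{equation}
The last term has integral $O((N\fq)^{-2})$. For each $\fq$ there are at most $N\fq$ classes $\omega\in\fq^{-1}/\OO$. It follows that $\int M^2\lesssim1$.

\emph{The minor arcs.} By Cauchy--Schwarz, the set where $\xi\cdot v\notin J$ contributes $\lesssim Z^{2r+2}Y^{-1/2}$ to $\int|E|$. We claim that the integral of $M^2$ over the rest of the minor arcs is $\lesssim R^{-1/(2r)}$.

The first term of \eqref{eq:M} contributes $\lesssim Y^3/Z^2$. In the second term, since $\xi$ lies on the minor arcs, either $Z^2|\xi-\omega|\geq R/H^C$ or $N\fq\geq R/H^C$. The first case contributes $\lesssim1/R$. In the second case, fix $\fq$ and $\xi-\omega$. As $\omega$ runs through $\fq^{-1}/\OO$, the value $\Tr(\nu\omega)$ runs uniformly through a cyclic subgroup of $\RR/\ZZ$. Its order $d$ satisfies $d\nu\mathfrak d\subseteq\fq$, so that
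\begin{equation}\label{eq:order}
d\geq H^{-C}(N\fq)^{1/r}.
\end{equation}
Hence the proportion of $\omega$ for which $\xi\cdot v\in J$ is $\lesssim Y^2(Y/Z^2+R^{-1/r})$. This proves the claim. By Cauchy--Schwarz again, the minor arcs contribute only to the error term.

\emph{The major arcs.} Let $\omega\in\QQ^r$ have denominator at most $R$, and let $|\xi'|\leq R/Z^2$. Summing over residue classes shows that, up to an error $\lesssim Z^{4r+1}R^2$, the value $E(\omega+\xi')$ equals $\kappa_{g_1}\kappa_{g_2}\mu_{g_1}\mu_{g_2}$ times
\[G(\omega)\int\varphi_T(a,b,m_1)\varphi_T(a,b,m_2)\,e(\xi'\cdot(m_1-m_2))\,da\,db\,dm_1\,dm_2.\]
Here $G(\omega)$ is the product over $\ell$ of the analogous $\ell$-adic integrals, with frequency $\omega$ and with $\rho_{g_1,\ell}$, $\rho_{g_2,\ell}$ in place of $\varphi_T$. The errors integrate to $\lesssim Z^{2r+1}R^{2r+3}=Z^{2r+3/2}$. By Plancherel's theorem and the smoothness of $\varphi$, the real integral integrates over $\xi'$ to $T^{r+1}(\|\varphi\|_2^2+O(1/R))$.

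Up to a factor at most $H^C$, the number $G(\omega)$ is an average of products of complete quadratic Gauss sums. Hence
\[|G(\omega)|\leq H^C(N\fq_1\,N\fq_2)^{-1}\den(\omega\cdot v)^{-1/2},\]
where $\fq_i$ is the denominator ideal of $\omega$ in $F_i$. The mean of $\den^{-1/2}$ over a cyclic group of order $d$ is $O(d^{-1/3})$. Now use \eqref{eq:order} and the bound $(N\fq_1N\fq_2)^{-1}\leq(N\fq_1)^{-2}+(N\fq_2)^{-2}$. They show that $\sum_\omega G(\omega)$ converges absolutely, with $\sum_\omega|G(\omega)|\leq H^C$, and that the denominators above $R$ contribute at most $H^CR^{-1/(4r)}$. By multiplicativity and Parseval's identity, the full sum is $\prod_\ell\int\rho_{g_1,\ell}\,\rho_{g_2,\ell}$.
\end{proof}

\section{The second moment}\label{sec:moment}

Let $\cA\subseteq\ZZ^{r+2}$ be the set of points of elements of $\Gamma$ of the fixed type. Put $\ZZ_{(w)}=\prod_{\ell\leq w}\ZZ_\ell$. Let $\cA_w$ be the closure of $\cA$ in $\ZZ_{(w)}^{r+2}$, and let $\mu$ be Haar measure there. A \emph{ball} is a coset of $(w!)^j\ZZ_{(w)}^{r+2}$ for some $j$.

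\begin{lemma}\label{lem:balls}
Up to a null set, $\cA_w$ is a nonempty disjoint union of balls $B$ with the following property. There are $h_0\in\Gamma$ with $I(h_0)\neq0$, and a power $q_1$ of $w!$, such that whenever $g\equiv h_0$ and $\Phi_g\equiv\Phi_{h_0}$ modulo $q_1$, the sets $X_{g,\ell}$, $\ell\leq w$, can be chosen so that
\begin{itemize}
\item[(1)] they are defined modulo $q_1$, and $\prod_{\ell\leq w}\rho_{g,\ell}=\mathbf 1_B/\mu(B)$;
\item[(2)] on $X_{g,\ell}$, the valuation of $I(u(x)g)$ equals that of $I(h_0)$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $\ba\in\cA_w$ be a point whose polynomial $\chi$ is separable over $\QQ_\ell$ for all $\ell\leq w$. This excludes only a null set, and such points exist because $\Gamma$ is Zariski dense. By compactness there are $h_j\in\Gamma$ converging to some $\hat h$, with points converging to $\ba$.

The closure of $\Gamma$ contains a product over $\ell\leq w$ of Zariski dense subgroups, namely those generated by $u(\Lambda\otimes\ZZ_\ell)$ and its conjugate under $\gamma$. A general isotropic vector is cyclic for $\hat h$. So after conjugation we may assume that $I(\hat h)\neq0$ at each $\ell\leq w$.

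Along a subsequence the maps $\Phi_{h_j}$ converge to a map $\hat\Phi$ with $\hat\Phi(0)=\ba$. It is a submersion at $0$ by Lemma \ref{lem:cyclic}(1). Let $q_0$ be a high power of $w!$. By Hensel's lemma, all maps close to $\hat\Phi$ push Haar measure on $q_0\Lambda\otimes\ZZ_{(w)}$ forward to Haar measure on one and the same open coset containing $\ba$. Let $B$ be a ball around $\ba$ in this coset, let $h_0=h_j$ for large $j$, and let $q_1$ be large. The conditions $x\equiv0\bmod q_0$ and $\Phi_g(x)\in B$ then define sets as required. Finally, any two balls are nested or disjoint.
\end{proof}

Fix such $B$, $h_0$ and $q_1$. Fix also distinct numbers $\theta_1,\dots,\theta_r\in(-2,2)$, a large even integer $k$, and a small $\eta>0$. In the rest of this section $T\to\infty$. Constants implied by $O$, $\ll$ and $\asymp$ may depend on all these choices and on $w$, but $C$ does not. Consider the words
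\[g=h_0\,u(v_1)\,\gamma u(v_2)\gamma^{-1}\cdots u(v_{k-1})\,\gamma u(v_k)\gamma^{-1},\qquad v_i\in q_1\Lambda.\]
The coordinates $a,b$ of $u(x)g$ can be taken to be integer polynomials in $(x,v_1,\dots,v_k)$. So $\Phi_g\equiv\Phi_{h_0}$ modulo $q_1$, and Lemma \ref{lem:balls} applies.

By Lemma \ref{lem:words} there are open round cones $\mathcal C_i\subseteq K_\RR$ such that, for large $v_i\in\mathcal C_i$, the roots of $P_g$ are as close as we like to the $\theta_j$. Choose the $v_i$ independently at random in
\[\{v\in q_1\Lambda\cap\mathcal C_i\mid T^{\eta/2}\leq|v|\leq T^\eta\},\]
with probabilities proportional to $|v|^{-(2r+2)}$. Each normalizing sum is $\asymp\log T$, and $\|g\|\ll\prod|v_i|^2$. Hence, by Lemma \ref{lem:real},
\begin{equation}\label{eq:atom}
\Pr(v_1,\dots,v_k)\ll\kappa_g(\log T)^{-k}.
\end{equation}
The $v_i$ are equidistributed, with relative error $o(1)$, modulo every $q\leq T^{\eta/4}$ prime to $w!$. Their law is also bounded by a constant times an average of uniform measures on boxes with sides at least $T^{\eta/2}$.

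\begin{lemma}\label{lem:random}
Let $k\geq C$.
\begin{itemize}
\item[(1)] Let $\ell>w$ and let the $v_i$ be uniform modulo $\ell$. Then $\ell\mid\Delta(g)$ has probability at most $C/\ell$. So does $\ell\mid\Delta_{12}$, for two independent words.
\item[(2)] The random word $g$ is regular with probability at least $1-C/w-o(1)$.
\item[(3)] A conjugacy class under the stabilizer of $f$ in $O(L)$ contains $u(x)g$ for only $O(1)$ of our tuples $(x,v_1,\dots,v_k)$.
\end{itemize}
\end{lemma}
\begin{proof}
(1) An alternating product of $u(K)$ and $\gamma u(K)\gamma^{-1}$ of some fixed length dominates $SO(L_\QQ)$. So the law of such a product on $SO(L/\ell L)$ is the sum of a measure with density at most $C$ and a measure of mass at most $C/\ell$. Convolving two such laws reduces the exceptional mass to $C/\ell^2$ (compare \cite{GH}). Further convolutions and translations preserve both bounds. Since $\Delta$ and $\Delta_{12}$ are not identically zero, (1) follows.

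(2) By the same bounds and Lemma \ref{lem:cyclic}(2), $g$ lies in $D$ modulo $\ell$ with probability at most $C/\ell^2$. By the Lang--Weil estimates, the preimage of $D$ in the affine space of the $v_i$ therefore has codimension at least $2$.

Ekedahl's sieve \cite[Lemma 5.1]{Po} states that the integer points which reduce into such a subscheme modulo some $\ell>M$ have upper density tending to $0$ as $M\to\infty$. Here the density is taken over boxes all of whose sides tend to infinity. Treating the primes $w<\ell\leq M$ by equidistribution, we see that the last condition in the definition of regularity fails with probability at most $C/w+o(1)$.

The isometries of $K$ of determinant $-1$ form a rational variety, and monodromy permutes the $r$ rotation planes of a general one transitively. By Hilbert's irreducibility theorem, some rational such isometry has irreducible $P$. By Lemma \ref{lem:words}, $P_g$ is then irreducible over the field of rational functions in the $v_i$. So the tuples for which $P_g$ is reducible or $\Delta(g)=0$ form a thin set in the sense of Serre. Such a set occupies an arbitrarily small proportion of the residue classes modulo suitable integers prime to $w!$ \cite[\S3.6]{Se}. Hence it has probability $o(1)$.

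(3) Let $h=u(x)g$. By Lemma \ref{lem:words}, $h(\infty)=x+h_0(\infty)+o(1)$. This determines $x$, and in the same way $h$ determines $v_1,\dots,v_k$ in turn. Also $h^{-1}(\infty)$ lies in a fixed bounded set. The stabilizer of $f$ is a discrete group of Euclidean motions, so only $O(1)$ of its elements move a point of this set into the set.
\end{proof}

For $\ba\in\RR^{r+2}$, let $Q^\infty_\ba$ be the polynomial \eqref{eq:point} with the leading term of $m$ omitted. It is the limit of $Q/T$ at the point $(a\sqrt T,b\sqrt T,mT)$. Let $\cS$ be the bounded open set of all $\ba$ for which
\[Q^\infty_\ba=-\tau\prod_{j=0}^r(y-y_j),\qquad 0<\tau<1,\quad -2<y_0<\dots<y_r<2.\]
It is nonempty, because \eqref{eq:norm} shows that $\alpha$ and $\beta$ have the required signs.

\begin{proposition}\label{prop:variance}
Every point of $\cS$ has a neighborhood such that, for $\varphi$ supported in it,
\[\sum_{\ba\in(B\cap\ZZ^{r+2})\setminus\cA}\varphi_T(\ba)^2\leq(Cw^{-1/2}+o(1))\,\mathcal M,\qquad\mathcal M=\mu(B)\|\varphi\|_2^2\,T^{r+1}.\]
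\end{proposition}
\begin{proof}
Choose $\theta_j\in(y_{j-1},y_j)$. If the neighborhood and the cones are small, then for large $T$ the function $\varphi_T$ is supported in $V_g$ for all our words. Take $k>2w+1$. Then take $\eta$ so small that \eqref{eq:first} and Proposition \ref{prop:correlation} apply with $H$ a sufficiently small power of $T$. Define
\[\mathcal R(\ba)=\mu(B)\,\mathbb E\bigl[\mathbf 1_{g\text{ regular}}\,R_g(\ba)\bigr].\]
This is a weighted count of elements $h=u(x)g$ of $\Gamma$, and it is supported on $\cA\cap B$. Let $\mathcal R^\flat\leq\mathcal R$ count only those $h$ for which $I(h)$ has at most $w\log\log T$ prime factors, with multiplicity. We will prove
\begin{equation}\label{eq:moments}
\sum\mathcal R^\flat\varphi_T\geq(1-C/w-o(1))\mathcal M,\qquad\sum(\mathcal R^\flat)^2\leq(1+Cw^{-1/2}+o(1))\mathcal M.
\end{equation}
Since $\sum_{\ba\in B}\varphi_T^2\sim\mathcal M$, expanding $\sum_{\ba\in B}(\mathcal R^\flat-\varphi_T)^2$ then proves the proposition.

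\emph{The first moment.} For $\mathcal R$ the bound follows from \eqref{eq:first} and Lemma \ref{lem:random}(2). To pass to $\mathcal R^\flat$, fix a regular $g$ and give $x\in X_g$ the weight $\varphi_T(\Phi_g(x))^2$. We have $0<|I(h)|\leq T^C$. So the number of prime factors of $I(h)$ is at most $C(1+N)$, where $N$ counts the prime powers $\ell^j\leq T^{1/10}$ dividing it.

The primes $\ell\leq w$ contribute $O(1)$ to $N$, and the bad primes contribute nothing. For good $\ell$, the variable $x$ is equidistributed modulo these $\ell^j$, and $I(h)$ is a polynomial in $x$ of bounded degree that is nonzero modulo $\ell$. The mean valuation of such a polynomial is at most $C/\ell$: restrict it to suitable parallel lines and factor over $\overline\QQ_\ell$. So the mean of $N$ is at most $C\log\log T+O(1)$. By Markov's inequality we have discarded a proportion at most $C/w+o(1)$ of the weight.

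\emph{Pairs with $P_{g_1}\neq P_{g_2}$.} For these pairs we may replace $\mathcal R^\flat$ by $\mathcal R$ and apply Proposition \ref{prop:correlation}. The primes $\ell\leq w$ give the factor $1/\mu(B)$. By Lemma \ref{lem:local}, it remains to bound the mean of
\[\prod_{\ell>w}(1+e_\ell)=\sum_qe_q,\qquad e_\ell=C\ell^{-1/2}\mathbf 1_{\ell\mid\Delta_1\Delta_2\Delta_{12}}+C\,\mathbf 1_{\ell\mid\gcd(\Delta_1,\Delta_2)},\]
by $1+Cw^{-1/2}+o(1)$. Here $q$ is squarefree and prime to $w!$, and $e_q=\prod_{\ell\mid q}e_\ell$. By Lemma \ref{lem:random}(1), the mean of $e_\ell$ over residue classes is at most $C\ell^{-3/2}$. By equidistribution, the terms with $q\leq U:=T^{\eta/4}$ satisfy the required bound.

The integer $\Delta_1\Delta_2\Delta_{12}$ is nonzero and of size $T^{O(1)}$. So there are $T^{o(1)}$ nonzero terms, and each is at most $T^{o(1)}(\gcd(q,\Delta_1,\Delta_2)/q)^{1/2}$. The terms with $q>U$ therefore always sum to at most $T^{o(1)}$. They sum to $o(1)$ unless $\Delta_1$ and $\Delta_2$ have a common squarefree divisor larger than $U^{1/2}$ and prime to $w!$.

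In the latter case there is such a common divisor $q'>U^{1/4}$ which is either prime or at most $U^{1/2}$. Given $g_1$, there are $T^{o(1)}$ choices for $q'$. Each divides $\Delta_2$ with probability at most $T^{o(1)}U^{-1/4}$. For $q'\leq U^{1/2}$ this follows from equidistribution, and for prime $q'$ from the Schwartz--Zippel bound on boxes. So this case contributes $o(1)$.

\emph{Pairs with $P_{g_1}=P_{g_2}$.} We have $\mu_g\gg\prod_{\ell\text{ bad}}(1-C/\ell)\gg1/\log T$. By \eqref{eq:atom}, each tuple $(x,v_1,\dots,v_k)$ has weight $O((\log T)^{1-k})$ in $\mathcal R$. We claim that $\mathcal R^\flat$ counts only $O((\log T)^{2w})$ tuples with given $\chi_h$ and $P_g$. Granting this, the pairs in question contribute
\[\ll(\log T)^{2w+1-k}\sum\mathcal R=o(T^{r+1}),\]
which proves \eqref{eq:moments}.

By \eqref{eq:resolvent}, the polynomials $\chi_h$ and $P_g$ determine the ratios $\langle h^if,h^jf\rangle/c$. Consider the greatest common divisor of the integers $\langle h^if,h^jf\rangle$. It divides $c$, and it divides the Gram determinant $I(h)^2\det L$. So it is prime to all good and all bad primes, and it is bounded by Lemma \ref{lem:balls}(2). Hence $c$ takes $O(1)$ values.

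Fix $c$. Then the lattice $L_0=\ZZ[h]f$ is determined, together with $h$ and $f$, and $L$ is an $h$-stable lattice between $L_0$ and $L_0^\vee$. There are $O(1)$ choices for $L$ at the primes $\ell\leq w$, and one choice at each bad prime. At a good prime, Lemma \ref{lem:formula} shows that the choices correspond to submodules of $(L_0^\vee/L_0)\otimes\ZZ_\ell$ over $\ZZ_\ell[A]$. This ring is a product of discrete valuation rings, and the module is cyclic of length at most $2v_\ell(I(h))$. So there are at most $4^{v_\ell(I(h))}$ choices.

Thus the triples $(L,h,f)$ fall into $O(4^{w\log\log T})$ isomorphism classes. Lemma \ref{lem:random}(3) now gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lattice}]
Rescale points as in the definition of $\varphi_T$. The points of Salem numbers $\lambda\leq T$ then lie within $o(1)$ of $\overline\cS$. Conversely, consider the points in a fixed compact subset of $\cS$ for which $Q$ is integral. For large $T$ they belong to Salem numbers $\lambda\leq T$, unless $Q$ is reducible. By Hilbert's irreducibility theorem this happens for $o(T^{r+1})$ points. The boundary of $\cS$ is a null set.

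Cover all but an arbitrarily small part of $\cA_w$ by finitely many of the balls $B$. On a large compact subset of $\cS$, take a partition of unity $\sum\varphi_i^2=1$ to which Proposition \ref{prop:variance} applies. We find that the points in $\cA_w\setminus\cA$ with rescaling in $\cS$ number at most
\[(Cw^{-1/2}\mu(\cA_w)\vol(\cS)+o(1))\,T^{r+1}.\]
Admissible points lie in $\cA_w$ for every $w$. Letting $w\to\infty$ proves the second assertion.

The same argument shows that the number of points of $\cA$ with rescaling in $\cS$, divided by $\vol(\cS)T^{r+1}$, has its lower and upper limits between $(1-Cw^{-1/2})\mu(\cA_w)>0$ and $\mu(\cA_w)$. As $w$ is arbitrary, the limit exists and is positive. Each Salem polynomial has exactly four points. Summing over the types completes the proof.
\end{proof}

\section{Realized Salem numbers}\label{sec:realized}

\begin{proof}[Proof of Theorem \ref{thm:surface}]
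Let $f$ be the class of a fiber. The Jacobian fibration has Mordell--Weil rank $n-2$. Its sections act on $X$ by translations, and a subgroup of finite index acts on $\NS(X)$ as $u(\Lambda)$ with $\Lambda$ of full rank. Conjugating a nontrivial $u(x)$ by an automorphism of positive entropy gives an element $\gamma$ of determinant $1$ with $\gamma f\neq f$. So Theorem \ref{thm:lattice} applies.

Now let $X$ be supersingular, with $p=11$ or $p\geq17$. By a theorem of Shioda \cite{Sh}, the surface $X_1$ of Artin invariant $1$ has an elliptic fibration of Mordell--Weil rank $20$. So $\NS(X_1)$ contains an isotropic vector orthogonal to no root. Since $\NS(X)$ embeds in $\NS(X_1)$ with finite index, it contains such a vector too. We may take it primitive and, using the Weyl group, nef. It then defines an elliptic fibration without reducible fibers. Automorphisms of positive entropy exist by \cite{Br,Yu}.
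\end{proof}

It remains to compute the local conditions. Let $X$ be supersingular of Artin invariant $\sigma$ in characteristic $p\geq5$, and put $L=\NS(X)$. For $\ell\neq p$, the lattice $L\otimes\ZZ_\ell$ is a sum of $11$ hyperbolic planes. The lattice $L\otimes\ZZ_p$ is determined by its determinant $-p^{2\sigma}$ and by the fact that $L^\vee/L\cong\FF_p^{2\sigma}$ is non-neutral.

The period of $X$ is a strictly characteristic subspace of $L^\vee/L$ tensored with the ground field, and every such subspace is a period. Let $G\subseteq O^+(L)$ be its stabilizer. By Ogus' Torelli theorem, $\Aut(X)^*$ is the stabilizer in $G$ of the ample chamber (see \cite{Og} and \cite[\S3]{BG}). The group $G$ contains the Weyl group, so it permutes the chambers transitively.

\begin{lemma}\label{lem:dense}
Let $p$ be larger than an absolute constant. Let $\Sigma$ be a torsion free normal subgroup of $G$ which is the image of a congruence subgroup of $\Spin(L_\QQ)$. Then $G=\Sigma\cdot\Aut(X)^*$.
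\end{lemma}
\begin{proof}
Consider the hyperbolic manifold $\mathcal Y=\Sigma\backslash\mathbb H^{21}$, of finite volume, and the union $\mathcal W\subseteq\mathcal Y$ of the mirrors of the roots. The components of $\mathcal Y\setminus\mathcal W$ correspond to $\Sigma\backslash G/\Aut(X)^*$, and $G$ permutes them transitively.

By the restriction principle of Burger and Sarnak \cite{BS}, the spectral gap of the Laplacian on a congruence quotient of $\mathbb H^{21}$ is bounded below by an absolute constant. By Buser's inequality (see \cite{Le} for manifolds of finite volume), so is the Cheeger constant. If there are at least two components, each has at most half the volume. Then $\operatorname{area}(\mathcal W)/\vol(\mathcal Y)$ is bounded below by an absolute positive constant.

On the other hand, Siegel's formula \cite{Si} expresses this ratio as an absolute constant times $|\det L|^{-1/2}\prod_\ell\delta_\ell$, where $\delta_\ell$ is the $\ell$-adic density of solutions of $\langle v,v\rangle=-2$. For $\ell\neq p$ these are the densities of a sum of $11$ hyperbolic planes, whose product converges. Also $\delta_p\leq2$ by Hensel's lemma. So the ratio is $O(p^{-\sigma})$, and for large $p$ there is only one component.
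\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:explicit}]
Suppose that $s=\chi_h$ with $h\in\Aut(X)^*$. Then $X$ is supersingular. For $\ell\neq p$, spinor norms of isometries of $L\otimes\ZZ_\ell$ are units, so $s(\pm1)$ have even valuation at $\ell$. Since $s$ is reciprocal and separable modulo $p$, the values $s(\pm1)$ are prime to $p$. This proves (1).

The characteristic polynomial of $h$ on $L^\vee/L$ is reciprocal of degree $2\sigma\leq20$. It divides $s\bmod p$ and is a power of an irreducible polynomial \cite[Propositions 6.6 and 7.1]{BG}. By separability it is irreducible, which proves (2).

Conversely, suppose that $s(1)=-a^2$ and $s(-1)=b^2$, and that $s\bmod p$ has an irreducible reciprocal factor $s_1$ of degree $2\sigma\leq20$. Let $L$ be the supersingular K3 lattice of Artin invariant $\sigma$. The half-spin characters $\psi_\pm$ of $\Spin(L_\QQ)$ are defined over $\QQ$, and
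\[\chi_h(1)=-(\psi_+-\psi_-)^2,\qquad\chi_h(-1)=(\psi_++\psi_-)^2.\]
So $\Psi=(\psi_+-\psi_-,\psi_++\psi_-,m)$ is a morphism that assigns to an element of the spin group a point of its image, of type $(-1,-1)$. We first attain the point $\ba=(a,b,m)$ of $s$ locally.

For $\ell\neq p$ the spin group is split over $\ZZ_\ell$. The characters of the first nine exterior powers of $L$, together with $\psi_\pm$, define its adjoint quotient. By Steinberg's cross-section \cite{St} and Hensel's lemma, they take every value in $\ZZ_\ell^{11}$ on $\ZZ_\ell$-points. Since $a\equiv b\bmod2$, the value $\Psi=\ba$ is attained.

At $p$, the algebra $\ZZ_p[t]/s$ is \'etale. Its form $\Tr(v\bar v')$, where $\bar t=t^{-1}$, is unimodular and invariant under $t$. Its determinant is $s(1)s(-1)$, that is $-1$, modulo squares. The orthogonal summand belonging to $s_1$ is non-neutral modulo $p$, being the trace form of a Hermitian line over $\FF_{p^{2\sigma}}$. Multiplying the form by $p$ on this summand gives a lattice isometric to $L\otimes\ZZ_p$. It carries an isometry $h_p$ with characteristic polynomial $s$.

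On $L^\vee/L$ the isometry $h_p$ has the irreducible characteristic polynomial $s_1$. So it preserves a strictly characteristic subspace over $\overline\FF_p$ \cite[proof of Theorem 7.4]{BG}. Let $X$ be the surface with this period. The subspace is spanned by eigenlines of an element of a finite group, so only finitely many surfaces $X$ arise for given $p$.

The spinor norm of $h_p$ is the class of $s(-1)$, which is trivial. So $h_p$ lifts to the spin group. Changing the sign of the lift changes the signs of both $a$ and $b$. Conjugating by the reflection in a vector of unit norm exchanges $\psi_+$ and $\psi_-$, and does not affect the action on $L^\vee/L$. Hence we can arrange that $\Psi=\ba$ at $p$ as well.

By strong approximation for the spin group, for every $q$ there is an element of $\Spin(L_\QQ)$ with image in $G$ and with $\Psi\equiv\ba\bmod q$. By Lemma \ref{lem:dense}, we can multiply it by an element of an arbitrarily deep congruence subgroup so that its image lies in $\Aut(X)^*$. Thus $s$ is admissible for $X$. Applying Theorem \ref{thm:surface} to the finitely many surfaces $X$ shows that all but $o(T^{10})$ of our Salem numbers are realized.

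It remains to count them. The integer polynomials satisfying (1) correspond to the points with $a\equiv b\bmod2$, and separability and (2) are conditions modulo $p$. Counting lattice points in the dilates of $\cS$ gives the asymptotic formula. The proportion satisfying the conditions modulo $p$ equals the corresponding proportion of $\FF_p^{11}$.

This affine space is the quotient of a maximal torus by the Weyl group of type $D_{11}$. Irreducible reciprocal factors correspond to negative cycles of Frobenius, viewed as a signed permutation. Negative cycles are even in number, so each has length at most $10$. The proportion of elements of the Weyl group without a negative cycle is $2\binom{22}{11}4^{-11}$. By Chebotarev's theorem, our proportion tends to \eqref{eq:proportion} as $p\to\infty$. In particular it is positive for $p\geq p_0$.
\end{proof}

\end{document}
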